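# Yuster's conjecture on factors of independent transversals holds for all large $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k)$ be the least $n_0$ such that every $k$-partite graph with parts of size $n\ge n_0$, in which any two parts induce a matching, can be partitioned into independent transversals. Yuster conjectured that $f(k)=2\lceil k/2\rceil$. The best previous bound was $f(k)\le k+O(k^{20/21})$, due to Zhang. We prove the conjecture for all sufficiently large $k$.

## 1. Introduction

A *$[k,n,1]$-graph* is a $k$-partite graph with parts of size $n$ in which any two parts induce a matching. An *independent transversal* is an independent set with one vertex in each part. Let $f(k)$ be the least $n_0$ such that, for $n\ge n_0$, every $[k,n,1]$-graph has a partition into independent transversals. Equivalently, $f(k)$ is the correspondence packing number of $K_k$ [3].

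Taking $k-1$ disjoint copies of $K_k$ shows that $f(k)\ge k$. A construction of Catlin [4] gives $f(k)\ge k+1$ for odd $k\ge3$. Yuster [14] conjectured that these bounds are exact. The known upper bounds are:

- $f(k)\le 2k-2$ (MacKeigan [10]);
- $f(k)\le1.78k$ for large $k$ (Yuster [14]);
- $f(k)\le k+O(k^{20/21})$ (Zhang [15]).

Zhang [16] also obtained $f(k)=k+o(k)$ from a more general packing theorem, following approximate results of Chakraborti and Tran [5]. The multipartite Hajnal–Szemerédi theorem of Keevash and Mycroft [9] requires $n$ to be large in terms of $k$, so it does not apply here.

We remove the error term.

**Theorem 1.** *For all sufficiently large $k$, we have $f(k)=k$ if $k$ is even and $f(k)=k+1$ if $k$ is odd.*

This follows from the next statement.

**Theorem 2.** *For all sufficiently large even $n$, every $[n,n,1]$-graph has a proper colouring with $n$ colours in which each part receives every colour.*

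Indeed, if $k$ is odd, add a part of isolated vertices to a $[k,k+1,1]$-graph. If the parts are larger than $2\lceil k/2\rceil$, first remove independent transversals greedily. We do not optimise the threshold on $k$, and small $k$ is not covered.

**Outline.** We call the parts *rows* and the near-cliques *columns*. The vertices outside the columns have sparse neighbourhoods. We colour them first, with tight control on the sizes of the colour classes. Section 2 does this when they are numerous and Section 3 when they are few. Parity matters only in Section 3. Colouring the columns is then a Latin square completion problem with conflicts between cells, which Section 4 solves. Section 5 combines these results.

Several ideas come from earlier work.

- Colouring one part at a time by random matchings is the approach of [14, 15].
- Reweighting the surviving colours goes back to Johansson (see [11]) and is also used in [16].
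- The sparse–dense decomposition, the gain from repeated colours, and the device of joining vertices with many neighbours in one near-clique are due to Molloy and Reed [11, 12].
- Section 4 uses switches on $2\times2$ subsquares, as in [1], and an algebraic template in the style of Keevash [8].
- Section 3 uses the absorbing method [13].

### Conventions and tools

Throughout, $n$ is large and even, and
$$\tau=n^{-1/10^6},\qquad \Lambda=\tau^{-5},\qquad s_0=\lceil\tau^{-1000}\rceil=\lceil n^{0.001}\rceil .$$
"Whp" means with probability $1-n^{-\omega(1)}$, so union bounds over polynomially many events are harmless. The notation $\tilde O$ hides a fixed power of $\log n$. We write $N[Z]$ for a closed neighbourhood and say that $Z$ *dominates* its elements. Besides the Chernoff and Azuma inequalities, we use the following.

**(T1)** Let $W=\sum W_i$ with $0\le W_i\le b$. Suppose one of the following holds.

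- The $W_i$ are revealed in turn, and their conditional expectations always sum to at most $\mu$.
- $W_i=w_i\mathbf 1_{A_i}$, where $\Pr(\bigcap_{i\in I}A_i)\le\prod_{i\in I}p_i$ for all $I$, and $\sum w_ip_i\le\mu$.

Then $\mathbb Ee^{W/b}\le e^{2\mu/b}$, because $e^x\le1+2x$ on $[0,1]$. Hence whp $W\le2\mu+b\log^2n$. For a uniform bijection between two $\nu$-sets, the events "$i\mapsto j$" satisfy the second condition with $p=e/\nu$.

**(T2)** A martingale with increments bounded by $b$ and total conditional variance at most $v$ ever deviates by $x$ with probability at most $2\exp(-x^2/(2v+2bx))$ [7]. If $W=\sum_i a_{i,\pi(i)}$ with $a_{ij}\in[0,b]$ and $\pi$ a uniform permutation, then $\Pr(|W-\mathbb EW|\ge x)\le2\exp(-x^2/(4b\,\mathbb EW+2bx))$ [6].

**(T3)** Let $Z$ be a function of independent variables $X=(X_i)$, and obtain $Z_i'$ by resampling $X_i$. Put $V=\sum_i\mathbb E[(Z-Z_i')^2\mid X]$. Then $\|Z-\mathbb EZ\|_q\le 4\sqrt q\,\|\sqrt V\|_q$ for $q\ge2$ [2, Theorem 2].

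**(T4)** (Local lemma, see [11].) Consider finitely many events determined by independent variables. Suppose that for each event, the events sharing a variable with it, itself included, have total probability at most $1/8$. Then all the events can be avoided.

## 2. Colouring with prescribed palettes

A *system* is a graph on at most $n^2$ vertices, partitioned into independent *parts*, with the following properties.

- Each part $X$ has a *palette* $C(X)\subseteq\mathbb Z_n$, with $|C(X)|=|X|\ge s_0/2$.
- Every vertex has at most $\Lambda$ neighbours in each part.
- Each part is declared *active* or *passive*.

In this section $N(v)$ is the set of active neighbours of $v$. A *colouring* of the system is a proper colouring of the active vertices that maps each active part bijectively onto its palette.

Consider weights $p(v,c)\ge0$, where for $v\in X$ we have $p(v,c)=0$ unless $c\in C(X)$. They are *$(K,\xi,\gamma)$-good* if, on each matrix $X\times C(X)$:

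- all entries are at most $K/|X|$;
- all line sums (row sums and column sums) are $1\pm\xi$;
- $|X|\sum_cp(v,c)p(v',c)\ge\gamma$ for distinct $v,v'\in X$.

A function $w(v,c)\ge0$ is *$b$-bounded* if every bijection from an active part to its palette has total $w$-weight at most $b$.

**Lemma 2.1.** *Let $\tau^{-50}\ge K$, $\tau^{50}\le\delta\le1/2$, $\xi\le\delta/\log n$ and $\gamma\ge1/2$. Suppose that $p$ is $(K,\xi,\gamma)$-good and that the* load *$\sum_{u\in N(v)}p(u,c)$ is at most $1-\delta$ for all $v,c$. Then a random procedure whp produces:*

1. *a colouring $\varphi$ with $p(v,\varphi(v))>0$ for all active $v$;*
2. *$(3K/\delta,\ \xi+\tau^{100},\ \gamma-\tau^{100})$-good weights on the passive parts that vanish at $(v,c)$ whenever $c\in\varphi(N(v))$.*

*For each fixed $b$-bounded $w$, whp $\sum_v w(v,\varphi(v))=\tilde O\big(b+\sum_{v,c}w(v,c)p(v,c)\big)$.*

**Proof.** *Correcting a matrix.* Put $\xi'=\xi+\tau^{100}=o(\delta)$. Let $P$ be a matrix on $X\times C(X)$ satisfying the last two goodness conditions with parameters $\xi'$ and $0.49$. We claim that multiplying its entries by factors $1+O(\xi')$ makes it doubly stochastic.

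First normalise the columns, and let $r(v)$ be the resulting row sums. The stochastic matrix $A=\operatorname{diag}(r)^{-1}PP^{T}$ has stationary measure $r$. All its entries are at least $1/(3|X|)$, by Cauchy–Schwarz in the case of the diagonal. So $A$ contracts oscillation by a factor $2/3$. The function $1/r-1$ has $r$-mean zero, and therefore $f=\sum_{t\ge0}A^t(1/r-1)$ satisfies $\|f\|_\infty=O(\xi')$. The matrix
$$\tilde P(v,c)=P(v,c)\Big(1+f(v)-\sum_uP(u,c)f(u)\Big)$$
is doubly stochastic, proving the claim.

*The procedure.* Give the active parts independent uniform times $t_X\in[0,1]$. A part contributes at most $\tau^{900}$ to any load. So whp, for all $v,c$ and all intervals $I$, the parts with times in $I$ contribute at most $(1-\delta)|I|+\tau^{300}$ to the load at $(v,c)$. Halt if this fails.

Process the active parts in time order, maintaining weights $p(v,c)z(v,c)$ with $z=1$ initially. To colour $X$, correct its current matrix to $\tilde P$. By Birkhoff's theorem we may choose a random bijection with marginals $\tilde P$.

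For an uncoloured vertex $v$, the probability that a neighbour now receives $c$ is $\pi(v,c)=\sum_{u\in N(v)\cap X}\tilde P(u,c)$. If this happens, set $z(v,c)=0$. Otherwise divide $z(v,c)$ by $1-\pi(v,c)$. Halt if a line sum of an uncoloured part has moved by more than $\tau^{100}$, or one of its normalised inner products has dropped by more than $\tau^{100}$.

*The weights stay bounded.* Let
$$g(t)=\frac{1+\delta/4}{1-(1-\delta/2)t}\le\frac3\delta .$$
We claim that $z\le g(T)$ at time $T$. Inductively every $\pi(v,c)$ so far is at most $\tau^{800}$. Since $g$ is increasing, the interval estimate gives
$$\sum_{\text{steps up to }T}-\log(1-\pi(v,c))\le(1+o(\delta))\Big((1-\delta)\int_0^Tg+\tau^{300}g(1)\Big)\le\log g(T).$$
This proves the claim. It also shows that $\pi(v,c)$ sums to $O(\log n)$ over all steps.

*The procedure whp does not halt.* Put $K'=3K/\delta$ and fix an uncoloured part $Y$. Its line sums are martingales. In one step, a term of an inner product is multiplied in expectation by at least
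$$\frac{1-\pi-\pi'}{(1-\pi)(1-\pi')}\ge1-2\pi\pi',$$
where $\pi=\pi(v,c)$ and $\pi'=\pi(v',c)$. So a normalised inner product has total negative drift at most $\tau^{500}$.

In one step at most $\Lambda$ entries of a line become zero, and $\pi$ sums to at most $\Lambda$ along a line. Thus each tracked quantity has increments $O(\Lambda K'^2/|Y|)$. Its conditional mean absolute increments sum to $O(K'^2\log n)$. Its total conditional variance is therefore at most $\tau^{500}$, and (T2) applies.

*The upper tail.* Let $W$ be the $w$-weight assigned before halting, and let $\mu_X=\sum_{v\in X,c}w(v,c)p(v,c)$. Given the times,
$$\mathbb Ee^{W/b}\le\prod_X\big(1+4g(t_X)\mu_X/b\big).$$
Average over the independent times, use $\int_0^1g=O(\log n)$, and apply Markov's inequality. ∎

Sparse neighbourhoods supply the slack that Lemma 2.1 needs. For $v\in X$ put $a(v,c)=\mathbf 1[c\in C(X)]/|X|$. Let $d(v)=|N(v)|/n$, and let $\bar e(v)n^2$ be the number of unordered non-adjacent pairs in $N(v)$.

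**Lemma 2.2.** *Consider a system in which all parts have size at least $s_0$, all $d(v)\le1$, and $N(v)$ spans at most $(1-\tau^{15})n^2/2$ edges for each active $v$. Suppose that for all $v,c$,*
$$\sum_{u\in N(v)}a(u,c)=d(v)+O(\tau^{100}),\qquad\sum_{\substack{\{u,u'\}\subseteq N(v)\\ \text{non-adjacent}}}a(u,c)a(u',c)=\bar e(v)+O(\tau^{100}).\tag{2.1}$$
*Then a random procedure whp produces a colouring $\varphi$, together with $(O(\tau^{-47}),O(\tau^{48}),0.9)$-good weights on the passive parts that vanish whenever $c\in\varphi(N(v))$. For each fixed $b$-bounded $w$, whp*
$$\sum_vw(v,\varphi(v))=\tilde O\Big(b+\sum_{v,c}w(v,c)a(v,c)\Big).\tag{2.2}$$

**Proof.** Put $\sigma=\tau^{15}$, $\alpha=\tau^{16}$ and $\ell(v)=1-\alpha d(v)+\alpha^2\bar e(v)$. For active $v$, either $d(v)\le1-\sigma/4$ or $\bar e(v)\ge\sigma/5$. In both cases
$$\ell(v)\ge1-\alpha+\alpha^2\sigma/5.\tag{2.3}$$

Consider the pairs $(v,c)$ with $v$ active and $a(v,c)>0$. Two distinct pairs *clash* if they have the same vertex, or if they have the same colour and their vertices are adjacent or in the same part. Select each pair independently with probability $\alpha\big(1+\alpha(2+d(v))\big)a(v,c)$. A selected pair that clashes with no selected pair is a *seed*.

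By (2.1), $(v,c)$ is a seed with probability $(1+O(\alpha^2))\alpha a(v,c)$. Two non-clashing pairs are both seeds with probability $(1+O(\alpha))\alpha^2$ times the product of their $a$-values.

Let $A_v$ be the family of pairs with vertex $v$. Let $A_{X,c}$ and $B_{v,c}$ be the families of pairs with colour $c$ and with vertex in $X$ and in $N(v)$, respectively. For $v\in X$ and $c\in C(X)$, the Bonferroni inequalities and (2.1) give the following, up to $O(\alpha^3)$. The entries involving $A$ are for active $X$.

| Family | Probability of containing no seed |
|---|---|
| $A_v$ | $1-\alpha$ |
| $A_v\cup A_{X,c}$ | $(1-\alpha)^2$ |
| $B_{v,c}$ | $\ell(v)$ |
| $A_v\cup B_{v,c}$ or $A_{X,c}\cup B_{v,c}$ | $(1-\alpha)\ell(v)$ |

Colour according to the seeds. Remove the coloured vertices from their parts and their colours from those parts' palettes. On the remaining active pairs put
$$p(v,c)=\frac{a(v,c)\,\mathbf 1[B_{v,c}\text{ has no seed}]}{(1-\alpha)\ell(v)}.$$
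On passive pairs use the same formula without the factor $1-\alpha$.

Each line sum of $p$, and each relative part size, has the form
$$Z=\sum_ib_i\,\mathbf 1[\mathcal F_i\text{ has no seed}],$$
with families $\mathcal F_i$ from the table. Each load is at most such a sum, using the families $A_u\cup A_{X,c}$ for $u\in N(v)$. In every case $\sum b_i=O(1)$, and each pair lies in families of total coefficient $O(\Lambda/s_0)$.

We show that $Z$ is concentrated. Whp each family contains at most $\log^2n$ selected pairs, and each pair clashes with at most $\log^2n$ selected pairs. On this event, resampling one variable changes $Z$ by $\tilde O(\Lambda/s_0)$. A given indicator can be changed only by a pair in its family, or by a pair clashing with a selected member of that family. The probabilities that resampling changes these variables sum to $\tilde O(1)$. Thus whp $V=\tilde O(\Lambda/s_0)$ in (T3), and always $V\le n^{O(1)}$. Applying (T3) with arbitrarily large fixed $q$ shows that whp $|Z-\mathbb EZ|\le\tau^{100}$.

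So whp the line sums are $1+O(\alpha^3)$ and the active parts shrink by a factor $1-\alpha+O(\alpha^3)$. By (2.3), the loads are at most $1-\delta$ with $\delta=\alpha^2\sigma/10=\tau^{47}/10$. All entries are at most $(1+O(\alpha))/|X|$, which forces the normalised inner products to be $1-O(\alpha)$. Now apply Lemma 2.1. The contribution of the seeds to (2.2) is bounded by (T1). ∎

## 3. Equitable colourings of small sparse graphs

In this section $\sigma=n^{-0.001}$.

**Lemma 3.1.** *Let $F$ be a graph on a set $V$ of $N\le n^{1.002}$ vertices. Suppose that $\Delta(F)<n+n^{0.9}$, that every neighbourhood spans at most $(1-2\sigma)n^2/2$ edges, and that $F$ contains no $K_{n+1,n/2}$. Let $\mathcal W$ be a family of at most $2n$ functions $V\to[0,1]$.*

*Then $V$ can be partitioned into $n$ independent sets, possibly empty, whose sizes differ by at most one. Moreover, each of these sets $I$ can be taken to satisfy $w(I)=\tilde O(1+w(V)/n)$ for all $w\in\mathcal W$.*

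Call a set $I$ *light* if $w(I)\le(1+w(V)/n)\log^3n$ for all $w\in\mathcal W$. We use the following observation repeatedly.

**Fact.** *If $d\ge\sqrt n$ and all neighbourhoods span at most $(1-\sigma)d^2/2$ edges, then any set of at least $(1-\sigma/8)d$ vertices contains at least $\sigma d^2/5$ ordered pairs of distinct non-adjacent vertices.*

To see this, take $u=\lceil(1-\sigma/8)d\rceil$ of the vertices. Let $x$ count their ordered non-adjacent pairs, including the diagonal. One of them has at least $u-x/u$ neighbours in the set, and these span at least $(u^2-3x)/2$ edges. Hence $x\ge\sigma d^2/4$, and the diagonal is negligible.

### 3.1 Random independent sets

For an ordered vertex set, write $[t]$ for the first $t$ vertices. For a set $I$, write $X(t)=|I\cap[t]|$. Put $L=\log^2n$.

**Lemma 3.2.** *Consider a graph on at most $n^2$ ordered vertices whose closed neighbourhoods have size at most $d$, where $d\ge\sqrt n$. It has a random independent set $I$, contained in a binomial random set of density $4L/d$, such that for all $t$ and all integers $j\le t/d$,*
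$$\Pr(X(t)\le j)\le e^{-L(t/d-j)}+n^{-\omega(1)}.$$

**Proof.** Put $q=2L/d$. The vertices arrive in order, and each has two *trials*. In a trial, a vertex not yet dominated by $I$ joins $I$ with probability $q$, and a dominated vertex does nothing. The first trial takes place on arrival. The second takes place as soon as the vertex has arrived and fewer than $d/2$ of its neighbours are still to arrive. At each arrival, the new first trial precedes all second trials.

Whp no undominated vertex ever has $d/4$ undominated neighbours that have had their first trials. Otherwise the earliest $\lceil d/4\rceil$ first trials at its undominated neighbours would all have failed. Assume that this property holds.

Fix $t$, and stop after the trials at time $t$. For each vertex of $[t]$, *mark* its first trial if it has at least $d/2$ neighbours outside $[t]$, and otherwise mark its second trial. All marked trials have taken place. A successful marked trial newly dominates at most $3d/4+1\le0.8d$ vertices of $[t]$.

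Let $Y$ and $U$ be the numbers of successful and failed marked trials at undominated vertices. At most $U$ vertices of $[t]$ remain undominated, so
$$t\le U+dX(t)-0.2dY.$$
The process $\exp\big(q(U-0.2dY)/2\big)$ is a supermartingale, since $(1-q)e^{q/2}+qe^{-0.1dq}\le1$. If $X(t)\le j$, its final value is at least $e^{L(t/d-j)}$. Markov's inequality completes the proof. ∎

**Lemma 3.3.** *Let $h,r$ be integers with $2\le h\le 2n^{0.002}$ and $\sqrt n\le r\le n$. Put $d=(1+2n^{-0.1})r$. Let $V'\subseteq V$ satisfy $hr\le|V'|\le(h+1)r$ and $w(V')/r\le1+w(V)/n$ for all $w\in\mathcal W$. Suppose that in $F[V']$ closed neighbourhoods have size at most $d$ and neighbourhoods span at most $(1-\sigma)d^2/2$ edges.*

*Then there is a random light independent subset of $V'$, of size $h$ or $h+1$, that contains each vertex with probability exactly $1/r$.*

**Proof.** Work in $F[V']$. By the separation theorem, it suffices to find, for each $y:V'\to\mathbb R$, one such set of $y$-weight at least $y(V')/r$. Order $V'$ by decreasing $y$.

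*Planting a set.* Let $Z$ be independent with $|Z|\le2$. Apply Lemma 3.2 after deleting $N[Z]$, and then add $Z$. For $[t]\supseteq Z$ put
$$g_Z(t)=|Z|-|N[Z]\cap[t]|/d\ge0.$$
Whp the resulting set is light, by (T1), and $X(t)\ge t/d+g_Z(t)-1/2$ for all these $t$. Condition on this event. Since $1-e^{-Lx}\ge x-e^{-L}$ on $[0,1]$, for every integer $l$ and every $[t]\supseteq Z$ we have
$$\mathbb E\min(X(t),l)\ge\min\big(t/d+g_Z(t),\,l\big)-n^{-2}.\tag{3.1}$$
If $Z=\varnothing$ and $t\le d/2$, then also $\Pr(X(t)\ge1)\ge1.9t/d$.

*Choosing the planted set.* Let $t_+$ be the number of vertices with $y>0$. Let $t^*$ be the point of the interval $[(h-\frac14)r,(h+\frac34)r]$ nearest to $t_+$. Put
$$\kappa=\frac{\sigma}{11(h+1)^2},\qquad\pi=\frac{\sigma}{100(h+1)}.$$

Let $t_2\le\infty$ be least such that $[t_2]$ contains two non-adjacent vertices with at least $\kappa d$ common neighbours. If $t_2\le t^*$, let $Z_2$ be such a pair. Otherwise let $Z_2=\varnothing$.

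Let $t_1=\min(\lfloor t^*\rfloor,t_2-1)$. If $t_1\le d/2$, let $Z_1=\varnothing$. If $t_1>d/2$, then one of the first $\lfloor d/2\rfloor$ vertices has fewer than $(1-\sigma/8)d$ neighbours in $[t_1]$. Otherwise the Fact and averaging would give a non-adjacent pair in $[t_1]$ with $\kappa d$ common neighbours. Let $Z_1$ consist of this vertex.

Plant $Z_1$ with probability $1/4$, plant $Z_2$ with probability $\pi$, and otherwise plant $\varnothing$. We claim:

- (a) $X(t)\ge t/d-1/2$ whenever $t\ge t^*$;
- (b) $\mathbb E\min(X(t),l)\ge t/r$ whenever $t\le t^*$ and $l\ge t/r+1/4$ is an integer.

Statement (a) holds because the planted set lies in $[t]$. For (b), note that $t/r-t/d=O(hn^{-0.1})=o(\pi\kappa)$. There are three ranges.

- If $t\le d/2$, the expectation is at least $0.74\cdot1.9t/d$.
- If $d/2<t\le t_1$, then $g_{Z_1}(t)\ge\sigma/9$. So (3.1) gives at least $(1-\pi)t/d+\sigma/36-n^{-2}\ge t/d+\sigma/100$.
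- Otherwise $t\ge t_2$, and (3.1) gives at least $t/d+\pi\kappa-n^{-2}$.

This proves (b).

*Truncating.* By (a), $X(t)\ge h$ for $t\ge t^*$, and $X(t)\ge h+1$ for $t\ge(h+\frac34)r$. Together with (b), this gives
$$\mathbb E\min(X(t),h+1)\ge t/r\quad(t\le t_+),\qquad\mathbb E\min(X(t),h)\ge\min(t/r,h)\quad(t\ge t_+).$$
Keep the first $h$ vertices of the random set, and also the next one if it exists and has positive weight. With $t(\rho)=|\{v:y(v)>\rho\}|$, the weight of the kept set is
$$\int_0^\infty\min\big(X(t(\rho)),h+1\big)\,d\rho-\int_{-\infty}^0\Big(h-\min\big(X(t(\rho)),h\big)\Big)\,d\rho .$$
Its expectation is at least
$$\int_0^\infty\frac{t(\rho)}r\,d\rho-\int_{-\infty}^0\frac{|V'|-t(\rho)}r\,d\rho=\frac{y(V')}r.\qquad∎$$

### 3.2 Proof of Lemma 3.1

Put $\theta=n^{-0.01}$.

**Case 1: $N\le(2+\theta)n$.** The classes will have size at most three, so the weights are irrelevant. We may assume $N\ge2n$. Otherwise add isolated vertices to reach $2n$, delete them at the end, and move vertices from classes of size two to empty classes.

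Put $t=N-2n$. Greedily remove $t$ independent triples, by applying the Fact to the non-neighbours of a remaining vertex. The complement of $F$ on the remaining $2n-2t$ vertices has minimum degree at least $(1-3\theta)n$. If it has a perfect matching, we are done.

Otherwise Tutte's theorem gives a set $Z$ whose removal from this complement leaves at least $|Z|+2$ odd components. Representatives of the components form a clique of $F$, so $|Z|<(1-\sigma/8)n$ by the Fact. Each component then has at least $\sigma n/9$ vertices, so $|Z|=O(1/\sigma)$. Each component therefore has at least $(1-4\theta)n$ vertices. Hence $Z=\varnothing$, and there are exactly two components $A,B$. Both are odd, and they are completely joined in $F$.

If $t=0$, then one of $A,B$ has at least $n+1$ vertices, **because $n$ is even**. This gives a $K_{n+1,n/2}$, a contradiction.

If $t>0$, dissolve one triple and pair its vertices with three distinct non-neighbours in $A\cup B$. Exactly one of $A,B$ now has an odd number of vertices left. Both $F[A]$ and $F[B]$ have maximum degree at most $5\theta n$. So we can remove an independent triple from the odd side and split the rest of both sides into independent pairs.

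**Case 2: $N>(2+\theta)n$.** If $N$ is less than $n^{0.8}$ below a multiple of $n$, add a disjoint clique of weight zero to reach that multiple. Each class loses at most one vertex when this clique is deleted. Thus, with $h=\lfloor N/n\rfloor$, we may assume $N\le(h+1)n-n^{0.8}$.

*Random sequences.* For $2\le l\le h+1$, form a random $l$-sequence as follows. Choose each of the first $l-2$ vertices uniformly among those not dominated by the earlier ones. Choose the last two independently and uniformly among the vertices not dominated by the first $l-2$. A random $1$-sequence is a uniform vertex.

After $i<h$ choices, at least $(h-i)n(1-n^{-0.09})$ vertices are undominated. Hence every conditional point probability is at most $2/n$, and for each vertex these probabilities sum to $O(\log n/n)$. By (T1), the sequence is whp light.

By the Fact, an $(h+1)$-sequence is a light independent set of size $h+1$ with probability at least $p_0=\sigma/(6(h+1)^2)$. Call an initial segment of length $i$ *safe* if, conditionally on it, this probability is at least $p_0(1-i/(h+2))$. The empty segment is safe, and safe segments are light independent sets. A safe segment of length at most $h$ stays safe after the next choice with probability at least $p_0/(h+2)$. So its set of *safe extensions* has at least $n^{0.99}$ vertices.

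Now fix vertices $u,x$. We claim that an $(h-1)$-sequence is a light independent set of size $h-1$ avoiding $N[u]\cup N[x]$ with probability at least $n^{-0.011}$. If $h=2$, the probability is at least $\theta/4$. If $h\ge3$, apply the Fact to the last two choices. The probability is at least
$$\frac{\sigma}{5(h+1)^2}\prod_{j=4}^h\Big(1-\frac{2+O(n^{-0.09})}{j}\Big)-n^{-\omega(1)}=\Omega(\sigma/h^4).$$

*Absorbers.* Sample $\lfloor n^{0.8}\rfloor$ independent pairs $(J,x)$, where $J$ is a random $(h-1)$-sequence and $x$ is an independent uniform vertex. Let $u$ be a vertex and $U$ the set of safe extensions of some safe segment of length at most $h$. The pair $(J,x)$ *serves* $(u,U)$ if $x\in U$, $J$ is light, and both $J+x$ and $J+u$ are independent sets of size $h$.

This has probability at least $n^{-0.03}$, and there are at most $\exp(n^{0.003})$ choices of $(u,U)$. By Chernoff's inequality, whp each is served at least $n^{0.76}$ times. The expected number of intersecting pairs of samples is at most $n^{0.61}$. Discard the samples that meet another sample or serve nothing. For some outcome we obtain $a\le n^{0.8}$ disjoint classes $J+x$, with every $(u,U)$ still served at least $n^{0.75}$ times.

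*The other classes.* Let $V'$ be the set of uncovered vertices and $r$ the number of classes still to be made, initially $n-a$. Then $hr\le|V'|\le(h+1)r$. Repeatedly remove a class given by Lemma 3.3 until $r=\lceil\sqrt n\rceil$. The inequalities persist, because the class has size $h$ or $h+1$ and expected size $|V'|/r$.

We check the other hypotheses of that lemma, stopping if they fail. For any $f:V\to[0,1]$, the ratio $f(V')/r$ is a martingale with increments at most $(h+1)/(r-1)$. It starts at $f(V)/n+O(hn^{-0.2})$. By Azuma's inequality, whp it always equals $f(V)/n\pm n^{-0.15}$. Apply this to:

- the functions in $\mathcal W$;
- the indicators of the sets $N(u)\cap N(v)$, including the case $u=v$;
- the functions $u\mapsto\mathbf 1[u\in N(v)]\,|N(u)\cap N(v)|/(2n)$.

The weight and degree hypotheses follow. Also $2e(N(v)\cap V')\le(1-2\sigma+O(n^{-0.15}))r^2$, as required.

*Absorbing.* At most $n^{0.51}$ vertices remain. Divide them into $r$ groups of size $h$ or $h+1$. For each group, build a safe segment of the same length as follows. For its next vertex $u$, let $U$ be the current set of safe extensions, and take an unused absorber $(J,x)$ serving $(u,U)$. Replace the class $J+x$ by $J+u$, and append $x$ to the segment. These segments are the last $r$ classes. Every class is a light set plus at most one vertex. ∎

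## 4. Latin square completion with conflicts

We consider tripartite graphs whose classes are called *rows*, *columns* and *colours*. A row–column edge is a *cell*. A triangle decomposition assigns a colour to each cell.

**Lemma 4.1.** *Let $\beta=\tau^{1/2}$, and let $\nu\in[\sqrt n,2n]$ be even. Consider at most $n$ tripartite graphs $K$ with classes of size at most $\nu$. They have disjoint sets of cells but may share colours. Suppose that:*

1. *each vertex of each $K$ has the same number of neighbours, at least $(1-\beta)\nu$, in the two other classes;*
2. *some triangles are declared* allowed, *and every edge lies in at least $(1-\beta)\nu$ allowed triangles;*
3. *$\Phi$ is a graph on all the cells, with maximum degree at most $\beta\nu$, and adjacent cells of the same $K$ share neither a row nor a column.*

*Then the graphs can be decomposed into allowed triangles so that cells adjacent in $\Phi$ receive different colours.*

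**Proof.** Put $\gamma=\beta\log^2n=o(1)$.

**Step 1: a random table.** For each $K$, pad each class to size $\nu$. Identify each class with the dihedral group of order $\nu$ by an independent uniform bijection. Triples are written (row, column, colour). The *table triples* are those with $xyz=1$, and they give each cell a *table colour*.

A triple is *usable* if it is an allowed triangle and its colour is not the table colour of any $\Phi$-neighbour of its cell. We claim that whp:

- (i) each edge of $K$ lies in $O(\gamma\nu)$ unusable triples;
- (ii) each original vertex of $K$ lies in $O(\gamma\nu)$ unusable table triples.

For a fixed colour $z$, the events that given cells have table colour $z$ satisfy (T1) with $p=e/\nu$.

For a cell, (i) is immediate. For a row–colour edge $xz$, weight each cell by its number of $\Phi$-neighbours in row $x$ of $K$. The weights are at most $\beta\nu$ and sum to at most $\beta\nu^2$, so (T1) gives (i). Column–colour edges are symmetric.

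For (ii), the table triples at a vertex form a uniform bijection between the other two classes. By (T1), only $O(\beta\nu)$ of them are not allowed. It remains to count cells that have a $\Phi$-neighbour of the same table colour.

Suppose a row has $Y$ such cells, and put $t=\lceil\log^2n\rceil$. Consider sequences of $t$ edges $e_ie_i'$ of $\Phi$ in which $e_i$ lies in this row and in a column of $K$ containing no earlier cell of the sequence. Reveal the column label of $e_i$ after all labels relevant to $e_i'$ and to the earlier cells. This shows that all $t$ edges are monochromatic with probability at most $(2/\nu)^t$. So the expected number of monochromatic sequences is at most $(2\beta\nu)^t$. If $Y\ge 2t$, there are at least $(Y-2t)^t$ of them. Hence whp $Y\le4\beta\nu+2t$. Columns are symmetric.

Now fix a colour $z$. Whp every cell has $O(\log^2n)$ neighbours with table colour $z$. At most $\beta\nu^3$ edges of $\Phi$ meet $K$. For $t=\lceil50\beta\nu\rceil$, the probability that $t$ disjoint such edges have all their ends coloured $z$ is at most $(\beta\nu^3)^t(e/\nu)^{2t}/t!\le2^{-t}$. Considering a maximal matching gives (ii).

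Fix identifications satisfying (i) and (ii). Let $K_0$ consist of the edges of $K$ not covered by usable table triples. It has maximum degree $O(\gamma\nu)$. Orient its edges from rows to columns, from columns to colours, and from colours to rows. By hypothesis 1, all in-degrees equal the out-degrees. So $K_0$ decomposes into directed cycles.

**Step 2: a formal complex.** Call the vertices of $K$ *roots*. We add new *free vertices*, each assigned to one of the three classes, and form *positive* and *negative* triangles.

For each cycle $v_1\dots v_{3l}$, take free vertices $w_i$, with $w_i$ in the class containing neither $v_i$ nor $v_{i+1}$. Make $v_iv_{i+1}w_i$ positive and $v_iw_{i-1}w_i$ negative.

Triangulate the polygon $w_1\dots w_{3l}$ as follows. If $l=1$, use one triangle. Otherwise cut off the triangle at each column vertex, cut the remaining bipartite polygon into quadrilaterals by parallel chords, and cone each quadrilateral from a new free column vertex. This triangulation is properly 3-coloured. Sign its triangles by orientation, so that adjacent triangles have opposite signs and those along the boundary are positive.

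Call rotations *even* and reflections *odd*. Declare all free vertices so far to be even. For each negative triangle $xyz$, take new free vertices $x',y',z'$. Give them the parities of $x,y,z$ if the total parity of $xyz$ is odd, and the opposite parities otherwise. Replace $xyz$ by
$$\text{negative }x'yz,\ xy'z,\ xyz',\ x'y'z'\qquad\text{and positive }xy'z',\ x'yz',\ x'y'z.$$

The resulting complex has these properties.

- The negative triangles are edge-disjoint. The positive triangles cover their edges and the edges of $K_0$ exactly once, and cover nothing else.
- Each negative triangle has odd total parity and at most one root.
- The only triangles with two roots are positive, one for each edge of $K_0$.
- Distinct triangles have distinct non-empty sets of free vertices.
- A free vertex lies in $O(1)$ triangles and a root in $O(\gamma\nu)$. There are $O(\gamma\nu^2)$ triangles in total.

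**Step 3: switching.** Independently give each free vertex a uniform group element of its parity. For a negative triangle $(x,y,z)$ put
$$x^*=(yz)^{-1},\qquad y^*=(zx)^{-1},\qquad z^*=(xy)^{-1}.$$
Since $xyz$ is a reflection, $x^*y^*z^*=(xyz)^{-2}=1$. So the four *old triples*
$$(x^*,y,z),\quad(x,y^*,z),\quad(x,y,z^*),\quad(x^*,y^*,z^*)$$
are table triples. They cover the same edges as $(x,y,z)$ together with
$$(x,y^*,z^*),\quad(x^*,y,z^*),\quad(x^*,y^*,z).$$
Call these last three triples, and all positive triangles, *new triples*. As multisets, the edges of the new triples are the edges of the old triples together with $K_0$.

It therefore suffices to avoid the following bad events:

- an old or new triple is unusable;
- two old triples of the same $K$ coincide;
- two new triples *conflict*, meaning that they have the same colour and $\Phi$-adjacent cells.

We can then take all usable table triples and replace the old ones by the new ones.

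**Step 4: the local lemma.** An old triple containing a root is uniform over $\nu/2$ table triples at that root. Any other old triple is uniform over $\nu^2/4$ table triples. By (ii), each is unusable with probability $O(\gamma)$. Moreover, the expected number of old triples equal to a given table triple is $O(\gamma)$.

Each new triple has a coordinate that is uniform on $\nu/2$ values given the other two. For example, in $(x^*,y^*,z)$ take $x^*$ if $y$ is free, and $y^*$ otherwise. The other two coordinates form an edge of $K_0$ or of an old triple, so they form an edge of $K$ with probability $1-O(\gamma)$. By (i), the new triple is unusable with probability $O(\gamma)$.

The value of a new triple determines the values on its formal triangle. Counting triangles with two, one and no roots, the expected number of new triples equal to a given triple is
$$O(1/\nu)+O(\gamma\nu/\nu^2)+O(\gamma\nu^2/\nu^3)=O(1/\nu).$$
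So the expected number conflicting with a given triple is $O(\beta)$.

Fix an old or new triple. By independence, its coincidences or conflicts with triples depending on disjoint sets of variables have total probability $O(\gamma)$. Only $O(1)$ other triples share a variable with it, and we now treat these.

Regard the vertices of the complex and the starred expressions as *formal coordinates*. Each starred expression belongs to its own edge of a negative triangle. Two distinct formal coordinates in the same class agree with probability at most $2/\nu$. Indeed, either some free variable occurs in exactly one of them, or they differ only in a root and never agree. Distinct old triples differ in some formal coordinate, so they coincide with probability at most $2/\nu$. The same bound applies to a conflict between new triples with different formal colours.

If two new triples have the same formal colour $z^*$, their cells are $(x,y^*)$ and $(x^*,y)$. Both cells have table colour $z$, so a conflict makes an old triple unusable.

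If they have the same unstarred formal colour, they come from distinct formal triangles. Some free row or column vertex lies in only one of these triangles. Given all other variables, one cell is fixed and the other is uniform over $\nu/2$ values. So the conflict has probability at most $2\beta$.

Thus the bad events involving any one variable have total probability $O(\gamma)$. Each bad event involves at most six variables, so (T4) applies. ∎

## 5. Proof of Theorem 2

Let $H$ be an $[n,n,1]$-graph, whose parts we call rows. By adding edges, we may assume that all its matchings are perfect. Two vertices in a row have no common neighbour. The colour set is $\mathbb Z_n$. Put $\varepsilon=\tau^7$.

### 5.1 Columns

A *core* is a non-empty set with at most one vertex in each row that induces minimum degree at least $(1-\varepsilon)n$. Take a maximal family $Q_1,\dots,Q_m$ of disjoint cores. Then $m\le n/(1-\varepsilon)$.

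*Column $j$* consists of all vertices with at least $(1-\tau)n$ neighbours in $Q_j$. The columns are disjoint, contain their cores, and have at most one vertex in each row.

If $v$ lies in no column, then
$$N(v)\text{ spans at most }(1-\varepsilon^2/4)n^2/2\text{ edges}.\tag{5.1}$$
Otherwise, delete the fewer than $\varepsilon n/2$ vertices of degree below $(1-\varepsilon/2)n$ in $H[N(v)]$. What remains is a core. It meets some $Q_j$, and so it shares at least $(1-2\varepsilon)n$ vertices with $Q_j$. This puts $v$ in column $j$.

*Virtual columns.* If $m\ge\tau^{400}n$, put $B=\varnothing$. Otherwise, all but $2\tau^{200}n$ vertices of each row lie outside the columns and have at most $\tau^{200}n$ neighbours in them. Choose $\lceil\tau^{50}n\rceil$ such vertices in each row, forming a set $B$. By choosing at random, we may assume that every vertex has at most $2\tau^{50}n$ neighbours in $B$.

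Arrange $B$ into transversals, and regard each as an additional *virtual* column that is its own core. Until §5.6 we ignore all edges meeting $B$, except where stated.

Let $M$ be the total number of columns and put $s=n-M\ge-2\varepsilon n$. A vertex in no column is *outer*. A *hole* is a pair $(i,j)$ such that column $j$ misses row $i$. A row with $h$ holes has $s+h$ outer vertices.

*Groups.* If $s\le n^{0.95}$, put $\nu=n$ and place all columns in one group. Otherwise put $\nu=\lfloor n/\lceil n^{0.1}\rceil\rfloor$ and split the columns as equally as possible into $\lceil M/\nu\rceil$ groups. Distribute the real columns as equally as possible too. Each group has $(1\pm2\varepsilon)\nu$ columns.

A row is *bad* for a group if it has more than $\tau\nu$ holes in that group. Each group has at most $2\tau^6n$ bad rows, and it has none if $B\ne\varnothing$. A column vertex is *exceptional* if its row is bad for its group. The other column vertices are *cells*.

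### 5.2 The graph coloured first

An outer or exceptional vertex is *heavy for $j$* if it has at least $\tau^2n$ neighbours in $Q_j$. At most $\varepsilon n^2$ edges leave $Q_j$. So at most $2\tau^5n$ vertices are heavy for $j$, and at most $\tau^{-2}$ of them lie in any row. A vertex is heavy for at most $\tau^{-2}$ columns. An exceptional vertex is heavy for its own column.

Let $G$ be the graph induced by $H$ on the outer and exceptional vertices, with an added edge between any two vertices in different rows that are heavy for the same column. At most $2\tau^3n$ edges are added at any vertex. A heavy vertex has at least $(\tau^2-2\tau^6)n$ neighbours among the cells. Consequently:

- $\Delta(G)<n$, and each vertex has at most $\Lambda$ neighbours of $G$ in any row;
- heavy vertices have $G$-degree at most $(1-\tau^2/2)n$;
- exceptional vertices have $G$-degree at most $2\tau n$;
- each cell has at most $2\tau n$ neighbours in $V(G)$.

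Furthermore, every neighbourhood in $G$ spans at most $(1-\tau^{15})n^2/2$ edges. For a heavy vertex this follows from its degree. For a vertex with more than $\varepsilon n/4$ heavy neighbours, it follows from their degrees. Any other vertex satisfies (5.1), and at most $\varepsilon^2n^2/32$ edges were added inside its neighbourhood.

From now on, an unqualified "neighbour" means a neighbour in $H$.

### 5.3 Blocks

A *block* $(R,J,S)$ consists of a set of rows, a group of columns and a set of colours. If $s<s_0$, there is one block, containing all rows, columns and colours.

If $s\ge s_0$, label the rows by a uniformly random bijection with $\mathbb Z_n$. Partition $\mathbb Z_n$ into intervals $R$ of length $\nu$ or $\nu+1$, using one interval if $\nu=n$. Number the groups $J_0,J_1,\dots$. The blocks are
$$(R,\ J_x,\ R+x(\nu+1)).$$
For a fixed group, the colour sets partition $\mathbb Z_n$. For fixed $R$ they are disjoint, since $\lceil M/\nu\rceil(\nu+1)\le n$ when $s>n^{0.95}$.

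For $i\in R$ and the $t$-th column $j$ of $J_x$, put
$$\lambda(i,j)=(i\oplus t)+x(\nu+1),$$
where $i\oplus t$ lies $t$ steps after $i$ in the cyclic order on $R$. The values of $\lambda$ in a row are distinct. In each column of a block, $\lambda$ is a bijection $R\to S$.

Let $\Phi$ join two cells if they are adjacent in $H$, lie in different columns, and lie in blocks that share a colour. The following hold trivially when there is one block, and otherwise whp by (T1) and (T2).

**(B1)** Each set $U$ of the form $Q_j$ or $N(v)\cap Q_j$ has $|U|\nu/n\pm\varepsilon\nu/2$ vertices in the rows of each $R$.

**(B2)** Every cell has $\Phi$-degree $O(\tau\nu)$, and every cell in a core has $\Phi$-degree $O(\varepsilon\nu)$.

For (B2), note that the colour set of a given cell's block meets a given $S$ with probability $O(\nu/n)$.

By (B1), each core misses at most $2\varepsilon\nu$ rows of a block. So if the block has $E$ holes, it has at most $E/(\tau\nu)=O(\tau^6\nu)$ bad rows.

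Let $\varphi$ be a proper colouring of $G$ that is injective on each row, and fix a block. We use the following notation.

- For a row $i$ that is not bad, $\Gamma(i)$ is the set of colours intended for its cells in the block. If $s\ge s_0$, these are the $\lambda$-values of those cells. If $s<s_0$, they are the colours not used by $\varphi$ in row $i$.
- $F_j$ is the set of colours of the exceptional vertices of column $j$ in the block. These vertices have distinct colours.
- For $c\in S$, put $e_c=|J|-|\{i:c\in\Gamma(i)\}|-|\{j:c\in F_j\}|$.
- A pair $(j,c)$ is *heavy* if some vertex heavy for $j$ has colour $c$. That vertex is then unique.

**Proposition 5.1.** *The blocks and $\varphi$ can be chosen so that (B1) and (B2) hold and, in every block, $\varphi$ avoids $\Gamma(i)$ in row $i$, each $F_j\subseteq S$, and the following hold for all $i\in R$, $j\in J$ and $c\in S$.*

- **(P1)** *Each cell of the block has $\tilde O(\tau\nu)$ neighbours with colours in $S$.*
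- **(P2)** *Only $\tilde O(\tau\nu)$ cells in row $i$ of the block have a neighbour of colour $c$.*
- **(P3)** *Only $\tilde O(\tau^2\nu)$ vertices of $Q_j$ in the block have a neighbour of colour $c$ that is not heavy for $j$.*
- **(P4)** *The heavy pairs in $J\times S$ form a bipartite graph of maximum degree $\tilde O(\tau^5\nu)$.*
- **(P5)** *Only $\tilde O(\tau^5\nu^2)$ edges of $\Phi$ join row $i$ of the block to columns $j'$, in any group, with $(j',c)$ heavy.*
- **(P6)** *$0\le e_c=\tilde O(1+E/(\tau\nu))$. If $E\le\tau\nu$, the holes can be labelled using each colour $c$ exactly $e_c$ times, with no label repeated in a column.*

**Proof.** When $s<s_0$, let $N'=sn+E$ be the number of outer vertices, and let $u_c$ be the number of them with colour $c$. Each bad row then lies entirely in $G$, so
$$e_c=u_c-s.\tag{5.2}$$

**Case A: $s<s_0$ and $N'\le10s_0n$.** A bad row has at least $\tau n/2$ outer vertices, so $|V(G)|\le n^{1.002}$. Call a row *big* if it has more than $n^{0.9}$ vertices of $G$. There are at most $n^{0.102}$ big rows, and they include all bad rows.

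In each big row, retain $\max(s,0)$ outer vertices and all vertices of $G$-degree above $2\tau n$. This retains at most $s_0+\Lambda|V(G)|/(2\tau n)\le n^{0.01}$ vertices. *Defer* the row's other vertices of $G$.

Let $F$ be $G$ restricted to the undeferred vertices, with each row made into a clique. It has at least $sn$ vertices, all outer. Two vertices in a row have at most $4\tau^3n+2n^{0.9}$ common neighbours in $F$. Any $n+1$ vertices include two in the same row, so $F$ has no $K_{n+1,n/2}$. The row cliques add $O(n^{1.9})$ edges to a neighbourhood, so the other hypotheses of Lemma 3.1 also hold.

Apply that lemma with the weights $w_j(x)=|N(x)\cap Q_j|/(\tau^2n)$ for $x$ not heavy for $j$, and $w_j(x)=0$ otherwise. Each $w_j$ has total at most $\tau^5n$ on $V(G)$. Every colour is used at least $s$ times.

Colour the deferred vertices one row at a time, using colours not yet present in that row. If $E\le\tau n$, also exclude the colours already used $s+1$ times. In that situation $s\ge0$, there are no bad rows, and at most $\tau n$ colours are excluded in this way.

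There are always at least $(1-2\tau)n$ eligible colours, and at least as many as there are deferred vertices in the row. Add isolated vertices to equalise the two numbers. Every colour class has at most $n^{0.11}$ vertices, so the bipartite graph of permissible assignments has minimum degree at least $0.9n$. By Hall's theorem it contains at least $n/3$ disjoint perfect matchings. Choose one of these uniformly, so that each assignment has conditional probability at most $3/n$.

By (T1), whp every class has $w_j$-weight $\tilde O(1)$, which is (P3). At most $E$ outer vertices were deferred, so whp $0\le u_c-s=\tilde O(1+E/n)$. If $E\le\tau n$, then every $e_c\in\{0,1\}$ and the labelling of holes is trivial. This proves (P6). Properties (P1), (P2), (P4) and (P5) follow from §5.2 and the bound $n^{0.11}$ on class sizes.

In the other two cases we turn $G$ into a system and use Lemma 2.2.

**Case B: $s<s_0$ and $N'>10s_0n$.** In each row with at least $2s_0$ outer vertices, let all but $s_0$ of them form a *pure* part. In every row, let the remaining vertices of $G$ form another part, padded with isolated vertices to size $s_0$ if necessary. Give the parts in each row uniformly random disjoint palettes, independently for different rows. The padding is discarded after colouring.

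The expected number of pure palettes containing $c$ is at least $N'/n-2s_0\ge8s_0$. So whp $u_c\ge s_0>s$.

We have $E\ge0.9N'$ and $-s\le E/n$. The number of non-bad rows with $c$ in a palette has mean at most $N'/n+s_0$, so whp it is $O(E/n)$. There are at most $E/(\tau n)$ bad rows. Since $E>\tau n$, (5.2) gives (P6).

**Case C: $s\ge s_0$.** Suppose row $i$ is bad for a group $J$. Form a part from its exceptional vertices in $J$ and one outer vertex for each of its holes in $J$. Give this part the palette $\{\lambda(i,j):j\in J\}$.

The remaining outer vertices of a row, at least $s$ in number, form one further part. Its palette consists of the colours that are neither in the row's other palettes nor $\lambda$-values of its cells. All parts are fixed before the rows are labelled.

If $B\ne\varnothing$, also let the cells of each row form a passive part whose palette is their set of $\lambda$-values. The only edges at passive vertices are the edges of $H$ between $B$ and $V(G)$.

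In a block, each $c\in S$ is a $\lambda$-value in exactly $|J|$ rows. So $e_c$ counts the holes with $\lambda$-value $c$ in non-bad rows, plus the bad rows whose part for $J$ gives $c$ to an outer vertex. Condition on the set of rows labelled in $R$. By (T1), whp only $\tilde O(1+E/\nu)$ holes have $\lambda$-value $c$. If $E\le\tau\nu$, there are no bad rows and $\lambda$ itself labels the holes. This proves (P6).

**Completing Cases B and C.** In both cases $\mathbb E\,a(x,c)=1/n$. Let $f$ be a fixed function with values in $[0,1]$, total at most $n$, and at most $\Lambda$ nonzero values in each row. A row contributes at most $\Lambda/s_0$ to $\sum f(x)a(x,c)$. By (T2), whp
$$\sum_xf(x)a(x,c)=\frac1n\sum_xf(x)\pm\tau^{100}.\tag{5.3}$$

With neighbourhoods as in Section 2, apply this to the indicators of $N(v)$ and $N(v)\setminus N[u]$, and to the function $u\mapsto|N(v)\setminus N[u]|/n$ on $N(v)$. This gives (2.1). Apply it also to the indicators of the following sets:

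- the vertices heavy for $j$;
- $N_H(v)\cap V(G)$ and $(N_H(v)\cap V(G))\setminus Q_j$;
- $N_H(v)\cap B$, with the edges at $B$ restored.

Fix palettes and labels for which all the above estimates hold, and apply Lemma 2.2. Then (2.2), (5.3), (B1) and (B2) give (P1)–(P5), using the weights in the table below. In each line, $w(x,c')$ vanishes unless $x\in V(G)$ and $c'$ is among the indicated colours.

| Property | Colours | Weight of $x$ | $b$ | $\sum wa$ |
|---|---|---|---|---|
| (P1) | $S$ | 1 if adjacent to the given cell | $1$ | $O(\tau\nu)$ |
| (P2) | $c$ | 1 if adjacent to a cell in row $i$ of the block | $1$ | $O(\tau\nu)$ |
| (P3) | $c$ | its number of neighbours in $Q_j$ within the block, if not heavy for $j$ | $2\tau^2\nu$ | $O(\varepsilon\nu)$ |
| (P4) | $S$ | 1 if heavy for $j$ | $\tau^{-2}$ | $O(\tau^5\nu)$ |
| (P4) | $c$ | the number of $j\in J$ for which it is heavy | $\tau^{-2}$ | $O(\tau^5\nu)$ |
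| (P5) | $c$ | the number of $\Phi$-edges from row $i$ of the block to columns for which it is heavy | $O(\tau^{-2}\nu)$ | $O(\tau^6\nu^2)$ |

For the last line, note that a column has $O(\nu)$ cells whose blocks share a colour with $S$, and each has at most one neighbour in row $i$. ∎

### 5.4 The colours omitted from each column

Fix a block. Counting its cells and exceptional vertices gives $\sum_{c\in S}e_c=E$. We claim that the holes can be labelled, using each $c$ exactly $e_c$ times, so that the labels in column $j$ are distinct and lie outside $F_j$.

If $E\le\tau\nu$, then every $F_j$ is empty and this is (P6). Otherwise, take a labelling with the correct multiplicities and the fewest offending holes. Suppose a hole in column $j$ with label $c$ offends.

The number of holes whose label lies in $F_j$ or appears in column $j$ is
$$O(\tau^6\nu)\cdot\tilde O(E/(\tau\nu))=o(E).$$
The number of holes in columns $j'$ where $c$ is a label or belongs to $F_{j'}$ is at most
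$$\tilde O(E/(\tau\nu))\cdot2\varepsilon\nu=o(E).$$
Exchanging labels with a hole of neither kind reduces the number of offending holes. This proves the claim.

Define a tripartite graph $K$ on the non-bad rows of $R$, the columns $J$ and the colours $S$. Its edges are:

- the cells $ij$;
- the pairs $ic$ with $c\in\Gamma(i)$;
- the pairs $jc$ such that $c$ is neither in $F_j$ nor a label in column $j$.

Each vertex has equally many neighbours in the two other classes. For rows this is the definition of $\Gamma(i)$, for columns it follows from $|R|=|S|$, and for colours it is the definition of $e_c$. This common number is $(1-O(\tau))\nu$ for rows, and $(1-\tilde O(\tau^6))\nu$ for columns and colours.

### 5.5 Colouring the cells

We first cover every edge $jc$ of every $K$ that is a heavy pair. Let $x$ be the vertex of colour $c$ that is heavy for $j$. It is not in column $j$, since otherwise $c\in F_j$. So $x$ has fewer than $(1-\tau)n$ neighbours in $Q_j$. By (B1), at least $(\tau-2\varepsilon)\nu$ vertices of $Q_j$ in the block are non-adjacent to $x$.

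By (P3) and the degree bounds in $K$, there are at least $\tau\nu/2$ *candidates* for $jc$. These are the cells $ij$ in $Q_j$ such that $ijc$ is a triangle of $K$ and no neighbour in $V(G)$ has colour $c$.

Process the heavy edges of all blocks in turn. For $jc$, consider the candidates that are uncoloured, have $ic$ still unused, and have no $\Phi$-neighbour already given $c$. Give colour $c$ to one of them, chosen uniformly. Halt if there are fewer than $\tau\nu/4$.

Each candidate is chosen with conditional probability at most $4/(\tau\nu)$. By (T1), whp the following hold in every block, for every $c\in S$.

1. In each column, $\tilde O(\tau^6\nu)$ cells have a $\Phi$-neighbour given $c$. Indeed, by (B1) and (B2), $O(\varepsilon\nu^2)$ edges of $\Phi$ meet this column of the block, and each chosen cell has $\Phi$-degree $O(\varepsilon\nu)$.
2. In each row, $\tilde O(\tau^4\nu)$ cells have a $\Phi$-neighbour given $c$. This follows from (P5).
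3. In each row, $\tilde O(\tau^4\nu)$ cells are chosen. This follows from (P4).

By (P4), the first two restrictions on candidates exclude only $\tilde O(\tau^5\nu)$ of them. Together with statement 1, this shows that whp the process does not halt. Fix such an outcome and remove the chosen triangles from the graphs $K$.

Declare a remaining triangle $ijc$ *allowed* if the cell $ij$ has no neighbour already coloured $c$. Every remaining edge lies in $(1-\tilde O(\tau))\nu$ triangles, and only $\tilde O(\tau\nu)$ of them are not allowed:

- for an edge $ij$, use (P1) and (B2);
- for an edge $ic$, use (P2) and statement 2;
- an edge $jc$ is now not heavy, so use (P3), (B1) and statement 1.

Apply Lemma 4.1, with the least even integer exceeding $(1+3\varepsilon)\nu$ as its size parameter. This colours all remaining cells.

The cells of each row receive distinct colours that $\varphi$ does not use in that row. The cells of each column receive distinct colours. No cell shares a colour with a neighbour in $V(G)$. Adjacent cells in different columns are either adjacent in $\Phi$ or lie in blocks with disjoint colour sets, so they too receive different colours. If $B=\varnothing$, this proves Theorem 2.

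### 5.6 Recolouring the virtual columns

Suppose $B\ne\varnothing$. Uncolour $B$ and restore its edges. Make $H[B]$ into a system with one active part in each row, whose palette is the set of colours now missing from that row.

These parts and palettes arise from the passive ones of Case C by deleting at most $m$ vertices and their colours. Restrict the passive weights given by Lemma 2.2 accordingly. Also set the weight of $(v,c)$ to zero if $v$ has a neighbour of colour $c$ in a real column.

Each vertex of $B$ has at most $\tau^{200}n$ neighbours in real columns, and each colour occurs at most $m$ times in real columns. So each line loses at most $2\tau^{200}n$ entries. Each entry is $O(\tau^{-97}/n)$. The new weights are therefore $(O(\tau^{-47}),O(\tau^{48}),0.8)$-good.

They are also at most $O(\tau^{-47})\,a(v,c)$. By (5.3), every load is at most
$$O(\tau^{-47})\,(2\tau^{50}+\tau^{100})<1/2 .$$
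Lemma 2.1 with $\delta=1/2$ now colours $B$. It uses only pairs of positive weight, so it creates no conflict with the vertices already coloured. This completes the proof of Theorem 2, and hence of Theorem 1. ∎
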